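\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\allowdisplaybreaks

\title{\LARGE\bf A short proof of global boundedness in the three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the chemotaxis-Stokes system
\begin{align*}
\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\chi\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c-\Delta c=-cn,\\
&u_t+\nabla \pi=\Delta u+n\nabla\varphi,\qquad {\rm div}\,u=0,
\end{aligned}\right.
\end{align*}
in a smooth bounded domain of $\mathbb R^3$, not necessarily convex. We give a short proof of Jin's theorem that global bounded weak solutions exist for every $m>1$. The earlier proofs, due to Jin and, in convex domains, to Winkler, rest on coupled higher-order energy functionals. Here the maximum $M$ of $n$ is estimated directly. Where $n>M/2$ the diffusivity is of order $M^{m-1}$, while the basic $L^2$ inequality for $c$ bounds a weighted norm of $\nabla c$ by an arbitrarily small power of $M$. One duality argument compares the two and bounds $M$. It needs no entropy inequality and no iteration, and it treats all $m>1$ at once.
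\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outer normal $\nu$, let $Q=\Omega\times\mathbb R^+$, and let $m>1$, $\chi>0$. We study the problem
\begin{align}\label{1-1}
\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\chi\nabla\cdot(n\nabla c) && \text{in } Q,\\
&c_t+u\cdot\nabla c-\Delta c=-cn && \text{in } Q,\\
&u_t+\nabla \pi=\Delta u+n\nabla\varphi,\quad {\rm div}\,u=0 && \text{in } Q,\\
&(\nabla n^m-\chi n\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0 && \text{on } \partial\Omega\times\mathbb R^+,\\
&(n,c,u)|_{t=0}=(n_0,c_0,u_0) && \text{in } \Omega.
\end{aligned}\right.
\end{align}
It describes bacteria of density $n$ which consume oxygen of concentration $c$ and swim up its gradient. Both are carried by a slow viscous flow with velocity $u$ and pressure $\pi$, which is driven by the weight of the cells in the potential $\varphi$.

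The model, with linear diffusion and a Navier-Stokes fluid, goes back to Tuval et al.\ \cite{TC}. For the planar version of \eqref{1-1}, Tao and Winkler \cite{TW1} found bounded weak solutions whenever $m>1$. In three dimensions the admissible range grew in steps. Di Francesco, Lorz and Markowich \cite{DLM} treated $\frac{7+\sqrt{217}}{12}<m\le2$. Tao and Winkler \cite{TW2} obtained locally bounded solutions for $m>\frac87$. Winkler proved uniform boundedness in convex domains for $m>\frac76$ in \cite{W2} and for $m>\frac98$ in \cite{W3}.

The full range $m>1$ has been reached in two independent ways; see \cite{J2} for a recent account. Jin \cite{J} starts from the entropy inequality and couples differential inequalities for $\int|\nabla n|^2/n$, $\int|\nabla c|^4$ and $\int|\Delta c|^2$. These are closed with boundary trace estimates and maximal regularity for the Stokes system, and are followed by $L^p$ estimates and a Moser iteration. This covers $m\le\frac54$, and larger $m$ are referred to \cite{W2,W3}. Winkler \cite{W4} works in convex domains, but allows much more general diffusivities and tensor-valued sensitivities. He builds an entropy-type functional in which $n$ and $\nabla c$ are coupled multiplicatively. This covers $m\le2$, and larger $m$ again come from earlier results. For $m=1$, Shi, Wang and Yang have recently proved global regularity in $\mathbb R^3$ \cite{S1}, and in bounded domains without fluid \cite{S2}, by a local analysis based on $\varepsilon$-regularity.

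The purpose of this paper is to prove Jin's theorem without any such functional. Let $M$ be the maximum of $n$ up to a given time. On the set $\{n>M/2\}$ the diffusivity is comparable to $K=(M/2)^{m-1}$, so a drift competes with diffusion at the length scale $r$ only if it has size $K/r$. On the other hand, $c$ is a bounded subsolution of a heat equation with drift. Caccioppoli's inequality therefore suggests that $|\nabla c|$ is on average at most of order $\sqrt K/r$ on cylinders of radius $r$ and duration $r^2/K$. Thus chemotaxis loses at every scale by the factor $K^{-1/2}$, which is a negative power of $M$ exactly when $m>1$. The proof makes this precise in three steps.
\begin{itemize}
\item A subsolution of $z_t=\nabla\cdot(a\nabla z+F)$ with $a\approx K$ is bounded pointwise, up to lower-order terms, by $K^{-1/2}$ times a weighted $L^2$ norm of $F$ (Lemma \ref{dual}).
\item This weighted norm of $|\nabla c|+|u|$ is at most $CM^\theta$, with $\theta>0$ small (Lemma \ref{weighted}).
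\item The function $z=(\frac nM-\frac12)_+^2+\frac{\chi^2}{4K}c^2$ is such a subsolution with $|F|\le C(|\nabla c|+|u|)$. Since $\max z\ge\frac14$, this bounds $M$ (Lemma \ref{bounded}).
\end{itemize}
No equation is differentiated, so no boundary integral appears and the shape of $\Omega$ plays no role. Of the consumption term we use only that $0\le cn\le CM$.

The tools are classical, and what we believe to be new is their combination. The truncation is De Giorgi's. Lemma \ref{dual} is a quantitative form of the known boundedness of subsolutions with Morrey-type data (cf.\ \cite[Chapter VI]{L}), and we prove it by a weighted version of Nash's estimate for the fundamental solution \cite{N,Ar}. The unweighted $L^2$ bound for $\nabla c$ is standard in this subject, see e.g.\ \cite{W2}. Weights centred at a point of space-time are also used in \cite{S2}, there for the entropy density. The regularization, and the routine steps taken after $n$ is known to be bounded, follow \cite{J}.

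We assume that
\begin{equation}\tag{H}
\left\{
\begin{aligned}
&0\le n_0\in L^\infty(\Omega),\quad \nabla\sqrt{n_0}\in L^2(\Omega),\quad \varphi\in W^{1,\infty}(\Omega),\\
&c_0,u_0\in W^{2,p}(\Omega)\ \text{for all } 1<p<\infty,\quad c_0\ge0,\\
&{\rm div}\,u_0=0\ \text{in }\Omega,\qquad \partial_\nu c_0=0,\ u_0=0\ \text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The last line is left implicit in \cite{J}. It is necessary for the conclusion, because \eqref{1-3} with $p>5$ makes $c$, $u$ and their gradients continuous up to $t=0$. We need no assumption on $\sqrt{c_0}$.

By a weak solution we mean a quadruple $(n,c,u,\pi)$ with $n,c\ge0$ such that
\begin{equation}\label{weak}
\iint_Q\Big(-n\psi_t+(\nabla n^m-\chi n\nabla c-nu)\cdot\nabla\psi\Big)dxdt=\int_\Omega n_0\psi(\cdot,0)\,dx
\end{equation}
for all $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$, while the equations for $c$ and $u$ hold almost everywhere and their initial and boundary conditions hold in the sense of traces. Write $Q_1(t)=\Omega\times(t,t+1)$. The main result is \cite[Theorem 1.1]{J}.

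\begin{theorem}\label{thm-1}
Let $m>1$ and let {\rm(H)} hold. Then \eqref{1-1} has a global weak solution such that, for every $1<p<\infty$,
\begin{align}
&\sup_{t>0}\Big(\|n(\cdot,t)\|_{L^\infty}+\|c(\cdot,t)\|_{W^{1,\infty}}+\|u(\cdot,t)\|_{W^{1,\infty}}+\|\nabla n^m(\cdot,t)\|_{L^2}\Big)\le C,\label{1-2}\\
&\sup_{t>0}\Big(\|(n^{\frac{m+1}2})_t\|_{L^2(Q_1(t))}+\|\nabla n^{\frac m2}\|_{L^2(Q_1(t))}\nonumber\\
&\qquad\quad+\|c\|_{W^{2,1}_p(Q_1(t))}+\|u\|_{W^{2,1}_p(Q_1(t))}+\|\nabla\pi\|_{L^p(Q_1(t))}\Big)\le C_p.\label{1-3}
\end{align}
The constants depend only on $\Omega,m,\chi,\varphi,n_0,c_0,u_0$ and, in the case of $C_p$, on $p$.
\end{theorem}

For completeness we also recover the additional regularity stated in \cite[Theorem 1.2]{J}. This uses Jin's functional $\int|\nabla n|^2/n$, which is easy to handle once boundedness is known. It plays no part in the proof of Theorem \ref{thm-1}.

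\begin{theorem}\label{thm-2}
If moreover $m\le\frac54$, this solution is strong: the first equation of \eqref{1-1} also holds almost everywhere, and
\begin{align}
\sup_{t>0}\Big(&\|\nabla\sqrt n(\cdot,t)\|_{L^2}+\|n_t\|_{L^2(Q_1(t))}+\|\Delta n^m\|_{L^2(Q_1(t))}\nonumber\\
&+\|\nabla n^{\frac m4}\|_{L^4(Q_1(t))}+\|D^2n^{\frac m2}\|_{L^2(Q_1(t))}\Big)\le C.\label{1-4}
\end{align}
\end{theorem}

The last two terms control the weighted expressions used in \cite{J}, which are given meaning on $\{n=0\}$ by the identities
$$
n^{\frac m4-1}\nabla n=\tfrac4m\nabla n^{\frac m4},\qquad
n^{\frac12}D^2n^{\frac{m-1}2}=\tfrac{m-1}m\Big(D^2n^{\frac m2}-\tfrac4m\nabla n^{\frac m4}\otimes\nabla n^{\frac m4}\Big).
$$

\section{Preliminaries}

{\bf Notations:} $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $Q_T=\Omega\times(0,T)$. We omit $dx$ and $dxdt$ from integrals. The Neumann heat semigroup is $e^{t\Delta}$, the Helmholtz projection is $P$, and $A=-P\Delta$ is the Stokes operator in $L^p_\sigma(\Omega)$, with domain $W^{2,p}\cap W^{1,p}_0\cap L^p_\sigma$.

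\medskip

We begin with two standard lemmas on linear equations with constant coefficients. For the first, see \cite[Lemma 1.3]{W0} for (i), and \cite{G} together with \cite[Theorems 1.4.3 and 1.6.1]{He} for (ii).

\begin{lemma}\label{semi}
{\rm(i)} $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$ for all $t>0$.

{\rm(ii)} Let $1<p<\infty$ and $0\le\beta<1$. There is $\mu>0$ such that
$$
\|A^\beta e^{-tA}Pf\|_p\le Ct^{-\beta}e^{-\mu t}\|f\|_p\qquad\text{for all }t>0.
$$
If $k\in\{0,1\}$, $p\le q\le\infty$ and $k-\frac3q<2\beta-\frac3p$, then $\|v\|_{W^{k,q}}\le C\|A^\beta v\|_p$ on the domain of $A^\beta$.
\end{lemma}

The second is maximal regularity \cite{DHP,GS}. It will be used only after boundedness has been proved.

\begin{lemma}\label{maxreg}
Let $3<p<\infty$, $f\in L^p(Q_2)$ and $v_0\in W^{2,p}(\Omega)$. If $\partial_\nu v_0=0$, the solution of $v_t-\Delta v=f$, $\partial_\nu v=0$, $v(0)=v_0$ satisfies
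$$
\|v\|_{W^{2,1}_p(Q_2)}\le C\big(\|f\|_{L^p(Q_2)}+\|v_0\|_{W^{2,p}}\big).
$$
If $v_0$ is in the domain of $A$, the same bound holds for the solution of $v_t-\Delta v+\nabla\pi=f$, ${\rm div}\,v=0$, $v|_{\partial\Omega}=0$, $v(0)=v_0$, with $\|\nabla\pi\|_{L^p(Q_2)}$ added on the left.
\end{lemma}

Next we introduce the weights. Given $\theta\in(0,1)$, $K\ge1$ and $(x_0,t_0)\in\Omega\times(0,T]$, put
\begin{equation}\label{2-1}
\begin{gathered}
\gamma=3+\theta,\qquad s=K(t_0-t),\qquad t_1=\max\{0,t_0-\tfrac1K\},\qquad S=\Omega\times(t_1,t_0),\\
\rho_r(x,t)=\big(r^2+|x-x_0|^2+s\big)^{1/2}\qquad(0\le r\le1).
\end{gathered}
\end{equation}
On $S$ we have $0<s<1$ and
\begin{equation}\label{2-2}
\sqrt s\le\rho_0\le\rho_r\le C(\Omega),\qquad|\nabla\rho_r|\le1,\qquad\partial_t\rho_r=-\frac K{2\rho_r}.
\end{equation}
Integration over all of $\mathbb R^3$ and scaling give
\begin{equation}\label{2-3}
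\int_\Omega\rho_r^{-\lambda}\le C_\lambda(r^2+s)^{\frac{3-\lambda}2}\qquad\text{for }\lambda>3.
\end{equation}

\begin{lemma}\label{dual}
Let $a$ and $F$ be continuous on $\overline{Q_T}$, with $K\le a\le\Lambda K$. Let $z\in C^1(\overline{Q_T})$ satisfy
\begin{equation}\label{2-4}
\int_\Omega z_t\phi+\int_\Omega(a\nabla z+F)\cdot\nabla\phi\le0\qquad\text{for all }0\le\phi\in H^1(\Omega),\ 0<t<T.
\end{equation}
Then for every $(x_0,t_0)\in\Omega\times(0,T]$,
$$
z(x_0,t_0)\le\|z(\cdot,0)\|_\infty+C\sup_{0<t<T}\|z(\cdot,t)\|_2+C\Big(\frac1K\iint_S|F|^2\rho_0^{-\gamma}\Big)^{1/2},
$$
where $C$ depends only on $\Omega$, $\Lambda$ and $\theta$.
\end{lemma}

{\bfseries Proof.} Take $r\in(0,1)$ so small that the ball $B_r=B_r(x_0)$ lies in $\Omega$, and write $\rho=\rho_r$. By Lions' theorem \cite[Theorem 10.9]{B}, the backward problem
$$
-G_t=\nabla\cdot(a\nabla G)\ \text{ in }S,\qquad\partial_\nu G=0\ \text{ on }\partial\Omega,\qquad G(\cdot,t_0)=|B_r|^{-1}{\bf 1}_{B_r}
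$$
has a weak solution $G\in L^2(t_1,t_0;H^1)\cap C([t_1,t_0];L^2)$ with $G_t\in L^2(t_1,t_0;(H^1)')$. Testing with the negative part of $G$ and with $1$ shows that $G\ge0$ and $\int_\Omega G=1$. We claim that
\begin{equation}\label{2-5}
\int_\Omega(G^2\rho^\gamma)(\cdot,t_1)+K\iint_S|\nabla G|^2\rho^\gamma\le C.
\end{equation}

Set $X=\int_\Omega|\nabla G|^2\rho^\gamma$ and $Y=\int_\Omega G^2\rho^{\gamma-2}$. Testing with $2G\rho^\gamma$, and using \eqref{2-2} and Young's inequality, we get
\begin{align}
-\frac d{dt}\int_\Omega G^2\rho^\gamma
&=-2\int_\Omega a|\nabla G|^2\rho^\gamma-2\gamma\int_\Omega aG\rho^{\gamma-1}\nabla G\cdot\nabla\rho+\frac{\gamma K}2Y\nonumber\\
&\le-KX+C_0KY,\label{2-6}
\end{align}
where $C_0=\gamma^2\Lambda+\frac\gamma2$. Sobolev's inequality and \eqref{2-2} give $\|G\rho^{\gamma/2}\|_6^2\le C(X+Y)$. Since $\int_\Omega G=1$ and $\rho\ge\sqrt s$, H\"older's inequality with exponents $5$ and $\frac54$ yields
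$$
Y=\int_\Omega\big(G\rho^{\frac\gamma2}\big)^{\frac65}\big(G\rho^{-1+\frac\theta2}\big)^{\frac45}\le C(X+Y)^{\frac35}\big(s^{-1+\frac\theta2}\big)^{\frac25}.
$$
By Young's inequality, $C_0Y\le\frac12X+Cs^{-1+\theta/2}$. Insert this in \eqref{2-6} and integrate over $(t_1,t_0)$. This gives \eqref{2-5}, because
$$
K\int_{t_1}^{t_0}s^{-1+\frac\theta2}dt\le\frac2\theta,\qquad\int_\Omega(G^2\rho^\gamma)(\cdot,t_0)\le Cr^{\gamma-3}\le C.
$$

Now take $\phi=G$ in \eqref{2-4} and test the equation for $G$ with $z$. The terms containing $a$ cancel, and $\frac d{dt}\int_\Omega zG\le-\int_\Omega F\cdot\nabla G$. By the Cauchy-Schwarz inequality, \eqref{2-5} and $\rho\ge\rho_0$,
$$
\frac1{|B_r|}\int_{B_r}z(\cdot,t_0)\le\int_\Omega(zG)(\cdot,t_1)+C\Big(\frac1K\iint_S|F|^2\rho_0^{-\gamma}\Big)^{1/2}.
$$
If $t_1=0$, the first term on the right is at most $\|z(\cdot,0)\|_\infty$. If $t_1>0$, then $\rho(\cdot,t_1)\ge1$, so \eqref{2-5} bounds this term by $C\|z(\cdot,t_1)\|_2$. Let $r\to0$. \hfill$\Box$

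\section{Global Classical Solutions and Uniform Bounds for the Regularized Problem}

For $\varepsilon\in(0,1)$ let $n_{0\varepsilon}=(e^{\varepsilon\Delta}\sqrt{n_0})^2$ and $c_{0\varepsilon}=e^{\varepsilon\Delta}c_0$, and let $\varphi_\varepsilon$ be a mollification of a Lipschitz extension of $\varphi$. Then $n_{0\varepsilon}$ and $c_{0\varepsilon}$ are smooth, nonnegative and have zero normal derivative, and
\begin{gather*}
\|n_{0\varepsilon}\|_\infty\le\|n_0\|_\infty,\qquad\|\nabla\sqrt{n_{0\varepsilon}+\varepsilon}\|_2\le\|\nabla\sqrt{n_0}\|_2,\\
\|c_{0\varepsilon}\|_\infty\le\|c_0\|_\infty,\qquad\|c_{0\varepsilon}\|_{W^{2,p}}\le C_p,\qquad\|\nabla\varphi_\varepsilon\|_\infty\le C.
\end{gather*}
Moreover $(n_{0\varepsilon},c_{0\varepsilon},\nabla\varphi_\varepsilon)\to(n_0,c_0,\nabla\varphi)$ in $L^2(\Omega)$ as $\varepsilon\to0$. The regularized problem is
\begin{align}\label{3-1}
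\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta(n+\varepsilon)^m-\chi\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c-\Delta c=-cn,\\
&u_t+\nabla\pi=\Delta u+n\nabla\varphi_\varepsilon,\quad{\rm div}\,u=0,\\
&\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,\\
&(n,c,u)|_{t=0}=(n_{0\varepsilon},c_{0\varepsilon},u_0).
\end{aligned}\right.
\end{align}
We attach the index $\varepsilon$ to its solution only when passing to the limit. In this section, constants $C$ depend only on $\Omega,m,\chi,\varphi,n_0,c_0,u_0$ and on the exponents involved.

Problem \eqref{3-1} is nondegenerate, and its local theory is the usual fixed point argument; see \cite[Lemma 2.1]{TW1}, \cite[Lemma 2.1]{W1} and \cite{TW2}. Regularity of $n$ and $c$ up to $t=0$ comes from Schauder theory, as their data are smooth and compatible.

\begin{lemma}\label{local}
Fix $\alpha\in(\frac34,1)$. Problem \eqref{3-1} has a classical solution on a maximal interval $(0,T_{\max})$, with $0\le n,c\in C^{2,1}(\overline\Omega\times[0,T_{\max}))$ and $u\in C(\overline\Omega\times[0,T_{\max}))$. If $T_{\max}<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|A^\alpha u\|_2$ is unbounded as $t\nearrow T_{\max}$.
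\end{lemma}

Conservation of mass and the maximum principle give
\begin{equation}\label{3-2}
\|n(\cdot,t)\|_1\le C,\qquad0\le c\le\|c_0\|_\infty.
\end{equation}
Testing the second equation with $2c\phi$, where $0\le\phi\in H^1(\Omega)$, and discarding the consumption term, we obtain
\begin{equation}\label{3-3}
\int_\Omega(c^2)_t\phi+\int_\Omega(\nabla c^2-c^2u)\cdot\nabla\phi+2\int_\Omega|\nabla c|^2\phi\le0.
\end{equation}
Now fix $T\in(0,T_{\max})$ and set
\begin{equation}\label{3-4}
M=\max\Big\{2,\ 2\|n_0\|_\infty,\ \max_{\overline{Q_T}}n\Big\},\qquad K=\Big(\frac M2\Big)^{m-1},\qquad\theta=\frac14\min\{m-1,1\}.
\end{equation}
Note that $K\ge1$ and $K\ge\frac12M^{4\theta}$. No constant below depends on $M$, $T$ or $\varepsilon$. We first record what the linear equations give in terms of $M$.

\begin{lemma}\label{rough}
For $0<t\le T$,
$$
\|u\|_{\frac3{1-\theta}}\le CM^\theta,\qquad\|u\|_{W^{1,\infty}}+\|A^\alpha u\|_2+\|\nabla c\|_\infty\le CM.
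$$
\end{lemma}

{\bfseries Proof.} Let $1<p<\infty$ and $0<\beta<1$. By \eqref{3-2}, $\|n\|_p\le CM^{1-1/p}$. Duhamel's formula and Lemma \ref{semi}(ii) give
$$
\|A^\beta u(\cdot,t)\|_p\le C\|A^\beta u_0\|_p+CM^{1-\frac1p}\int_0^\infty\tau^{-\beta}e^{-\mu\tau}d\tau\le CM^{1-\frac1p}.
$$
With $p=\frac1{1-\theta}$ and $\beta>\frac1p$, this bounds $\|u\|_{3p}$. With $p=4$ and $\beta>\frac78$, it bounds $\|u\|_{W^{1,\infty}}$. With $p=2$ and $\beta=\alpha$, it bounds $\|A^\alpha u\|_2$.

Next let $L=\max_{\overline{Q_T}}|\nabla c|$ and $\lambda>0$, and write $c_t-\Delta c+\lambda c=\lambda c-nc-u\cdot\nabla c$. We have $\|\nabla e^{t\Delta}c_{0\varepsilon}\|_\infty\le C\|e^{t\Delta}c_{0\varepsilon}\|_{W^{2,4}}\le C$. Hence Duhamel's formula and Lemma \ref{semi}(i) give
$$
L\le C+C_1\lambda^{-1/2}(\lambda+M+ML),
$$
with $C$ and $C_1$ independent of $\lambda$. The choice $\lambda^{1/2}=2C_1M$ yields $L\le CM$. \hfill$\Box$

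\medskip

In the weighted norm of Lemma \ref{dual}, $\nabla c$ is much smaller than this.

\begin{lemma}\label{weighted}
For every $(x_0,t_0)\in\Omega\times(0,T]$, in the notation \eqref{2-1},
$$
\iint_S\big(|u|^2+|\nabla c|^2\big)\rho_0^{-\gamma}\le CM^{2\theta}.
$$
\end{lemma}

{\bfseries Proof.} In time integrals we substitute $s$ for $t$, and use $K\ge1$. By H\"older's inequality, Lemma \ref{rough} and \eqref{2-3},
\begin{equation}\label{3-5}
\iint_S|u|^2\rho_0^{-\gamma}\le\int_{t_1}^{t_0}\|u\|_{\frac3{1-\theta}}^2\|\rho_0^{-\gamma}\|_{\frac3{1+2\theta}}dt\le CM^{2\theta}\int_0^1s^{-1+\frac\theta2}ds\le CM^{2\theta}.
\end{equation}
Let $r=1/M$ and take $\phi=\rho_r^{-\gamma}$ in \eqref{3-3}. By \eqref{2-2}, $|\nabla\phi|\le\gamma\phi/\rho_r$ and $\phi_t=\frac{\gamma K}2\rho_r^{-\gamma-2}$. Since $c$ is bounded, Young's inequality gives
$$
\frac d{dt}\int_\Omega c^2\phi+\int_\Omega|\nabla c|^2\phi\le\int_\Omega|u|^2\phi+CK\int_\Omega\rho_r^{-\gamma-2}.
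$$
Integrating over $(t_1,t_0)$ and using \eqref{2-3} and \eqref{3-5}, we find
$$
\iint_S|\nabla c|^2\phi\le Cr^{-\theta}+CM^{2\theta}+C\int_0^1(r^2+s)^{-1-\frac\theta2}ds\le CM^{2\theta}.
$$
This settles the part of $S$ where $\rho_0\ge r$, since there $\rho_0^{-\gamma}\le4\phi$. On the remaining part $s<r^2$, so Lemma \ref{rough} and \eqref{2-3} give
$$
\iint_{S\cap\{\rho_0<r\}}|\nabla c|^2\rho_0^{-\gamma}\le CM^2\int_0^{r^2}s^{-\frac\theta2}ds\le CM^2r^{2-\theta}=CM^\theta.
$$
The lemma follows. \hfill$\Box$

\begin{lemma}\label{bounded}
We have $T_{\max}=\infty$ and
\begin{equation}\label{3-6}
\sup_{t>0}\big(\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_{W^{1,\infty}}\big)\le C.
\end{equation}
\end{lemma}

{\bfseries Proof.} On $\overline{Q_T}$ define
$$
y=\Big(\frac nM-\frac12\Big)_+,\qquad a=m\Big(\max\Big\{n,\frac M2\Big\}+\varepsilon\Big)^{m-1},\qquad z=y^2+\frac{\chi^2}{4K}c^2.
$$
Then $z\in C^1(\overline{Q_T})$ and $K\le a\le m3^{m-1}K$. On $\{y>0\}$ we have $\nabla(n+\varepsilon)^m=Ma\nabla y$, and $\nabla y=0$ a.e.\ elsewhere. Testing the first equation of \eqref{3-1} with $2y\phi/M$, where $0\le\phi\in H^1(\Omega)$, therefore gives
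\begin{align*}
&\int_\Omega(y^2)_t\phi+\int_\Omega\Big(a\nabla y^2-2\chi\frac nMy\nabla c-y^2u\Big)\cdot\nabla\phi\\
&\qquad=\int_\Omega\Big(-2a|\nabla y|^2+2\chi\frac nM\nabla c\cdot\nabla y\Big)\phi\le\frac{\chi^2}{2K}\int_\Omega|\nabla c|^2\phi.
\end{align*}
Adding $\frac{\chi^2}{4K}$ times \eqref{3-3} cancels the right-hand side. Thus $z$ satisfies \eqref{2-4} with
$$
F=-2\chi\frac nMy\nabla c+\frac{\chi^2(1-a)}{2K}c\nabla c-zu.
$$
The quantities $n/M$, $y$, $(1-a)/K$, $c$ and $z$ are bounded independently of $M$, so $|F|\le C(|\nabla c|+|u|)$.

Since $n_{0\varepsilon}\le M/2$, we have $y(\cdot,0)=0$ and $\|z(\cdot,0)\|_\infty\le CK^{-1}$. Since $y^4\le n/M$, \eqref{3-2} gives $\|z(\cdot,t)\|_2\le C(M^{-1/2}+K^{-1})$. Lemmas \ref{dual} and \ref{weighted} and the continuity of $z$ now yield
$$
\max_{\overline{Q_T}}z\le C\big(K^{-1}+M^{-\frac12}+K^{-\frac12}M^\theta\big)\le C_2M^{-\theta}.
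$$
By \eqref{3-4}, either $M=\max\{2,2\|n_0\|_\infty\}$, or $n=M$ at some point of $\overline{Q_T}$. At such a point $z\ge\frac14$, and so $M\le(4C_2)^{1/\theta}$. In both cases $M$ is bounded independently of $T$ and $\varepsilon$. Lemmas \ref{rough} and \ref{local} finish the proof. \hfill$\Box$

\medskip

The remaining estimates are routine. We use the following elementary fact: if $E,I,f\ge0$ satisfy $E'+E+I\le f$, and $\int_t^{t+1}f\le R$ for all $t\ge0$, then
\begin{equation}\label{ode}
E(t)\le E(0)+2R,\qquad\int_t^{t+1}I\le E(0)+3R.
\end{equation}
Indeed, $E(t)\le E(0)+\int_0^te^{\tau-t}f(\tau)\,d\tau\le E(0)+R/(1-e^{-1})$, and the second bound follows by integration. From now on we write $N=n+\varepsilon$. By \eqref{3-6}, $\varepsilon\le N\le C$ and
\begin{equation}\label{3-7}
N_t=\Delta N^m-g,\qquad g=(u+\chi\nabla c)\cdot\nabla N+\chi n\Delta c,\qquad|g|\le C\big(|\nabla N|+N|\Delta c|\big).
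\end{equation}

\begin{lemma}\label{higher}
For all $t\ge0$ and $1<p<\infty$,
\begin{align}
&\|c\|_{W_p^{2,1}(Q_1(t))}+\|u\|_{W_p^{2,1}(Q_1(t))}+\|\nabla\pi\|_{L^p(Q_1(t))}\le C_p,\label{3-8}\\
&\|\nabla N^m(\cdot,t)\|_2^2+\iint_{Q_1(t)}\big(N^{m-2}|\nabla N|^2+N^{m-1}N_t^2\big)\le C.\label{3-9}
\end{align}
\end{lemma}

{\bfseries Proof.} It suffices to take $p>3$. By \eqref{3-6}, the functions $c$, $u$ and the source terms $-cn-u\cdot\nabla c$, $n\nabla\varphi_\varepsilon$ are bounded. For $t\le1$, \eqref{3-8} follows directly from Lemma \ref{maxreg}. For $t>1$, apply that lemma on $(t-1,t+1)$ to $\zeta c$ and $(\zeta u,\zeta\pi)$, where $\zeta(\tau)=\min\{\tau-t+1,1\}$.

Let $h(n)=\int_0^n\frac\sigma{\sigma+\varepsilon}d\sigma$, so that $0\le h(n)\le n$. Testing the first equation with $\ln N$ gives
$$
\frac d{dt}\int_\Omega(N\ln N-N)+m\int_\Omega N^{m-2}|\nabla N|^2=-\chi\int_\Omega h(n)\Delta c\le C\|\Delta c\|_2.
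$$
Since $N\ln N-N$ is bounded, \eqref{3-8} implies $\iint_{Q_1(t)}N^{m-2}|\nabla N|^2\le C$. Testing \eqref{3-7} with $2(N^m)_t$ and using Young's inequality gives
$$
\frac d{dt}\int_\Omega|\nabla N^m|^2+m\int_\Omega N^{m-1}N_t^2\le m\int_\Omega N^{m-1}g^2\le C\int_\Omega\big(N^{m-2}|\nabla N|^2+|\Delta c|^2\big).
$$
As $|\nabla N^m|^2\le CN^{m-2}|\nabla N|^2$, we may add $E=\int_\Omega|\nabla N^m|^2$ to the left-hand side after enlarging $C$. Also $E(0)\le C\|\nabla\sqrt{n_0}\|_2^2$. Now \eqref{ode} gives \eqref{3-9}. \hfill$\Box$

\medskip

{\bfseries Proof of Theorem \ref{thm-1}.} Let $T>0$. By \eqref{3-6} and \eqref{3-9}, $N_\varepsilon^m$ is bounded in $H^1(Q_T)$. By \eqref{3-8}, $c_\varepsilon$ and $u_\varepsilon$ are bounded in $W^{2,1}_p(Q_T)$, and $\pi_\varepsilon$, normalized to have zero mean, is bounded in $L^p(0,T;W^{1,p})$. Compact embeddings and a diagonal argument provide a sequence $\varepsilon\to0$ such that, for all $T>0$ and $1<p<\infty$,
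\begin{align*}
&n_\varepsilon\to n,\quad N_\varepsilon\to n&&\text{boundedly and a.e.\ in }Q,\\
&\nabla N_\varepsilon^m\rightharpoonup\nabla n^m&&\text{in }L^2(Q_T),\\
&(c_\varepsilon,u_\varepsilon,\nabla c_\varepsilon)\to(c,u,\nabla c)&&\text{uniformly on }\overline{Q_T},\\
&(c_\varepsilon,u_\varepsilon)\rightharpoonup(c,u)&&\text{in }W^{2,1}_p(Q_T),\\
&\pi_\varepsilon\rightharpoonup\pi&&\text{in }L^p(0,T;W^{1,p}).
\end{align*}
The solution of \eqref{3-1} satisfies \eqref{weak} with $N_\varepsilon^m$ and $n_{0\varepsilon}$ in place of $n^m$ and $n_0$. The convergences above allow us to pass to the limit in this identity, and in the equations and the initial and boundary conditions for $c_\varepsilon$ and $u_\varepsilon$. Hence $(n,c,u,\pi)$ is a weak solution of \eqref{1-1}.

Every positive power of $N_\varepsilon$ converges in $L^2(Q_T)$ to the same power of $n$, which identifies the weak limits of its derivatives. So \eqref{1-2} and \eqref{1-3} follow from \eqref{3-6}, \eqref{3-8} and \eqref{3-9} by weak lower semicontinuity. The bound \eqref{1-2} holds at every $t$ because $n^m\in H^1(Q_T)\subset C([0,T];L^2)$. \hfill$\Box$

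\medskip

{\bfseries Proof of Theorem \ref{thm-2}.} What follows is a condensed form of the computation in \cite[Lemma 3.5]{J}. For the solution of \eqref{3-1} put
$$
v=\sqrt N,\qquad w=N^{\frac m2},\qquad B=\frac{\nabla w\otimes\nabla w}w,\qquad b=\frac{|\nabla w|^2}w,\qquad H=D^2w-B,
$$
and let $\delta=\frac{m-1}m\le\frac15$. Note that ${\rm tr}\,B=|B|=b$. We have $\Delta N^m=2w(\Delta w+b)$ and $\Delta v=\frac v{mw}(\Delta w-\delta b)$. So by \eqref{3-7}, $E=\frac m2\|\nabla v\|_2^2$ satisfies
\begin{equation}\label{3-10}
E'=-m\int_\Omega v_t\Delta v=-\int_\Omega(\Delta w-\delta b)\Big(\Delta w+b-\frac g{2w}\Big).
\end{equation}
The function $\nabla\cdot(b\nabla w)=b\Delta w+2D^2w:B-b^2$ has integral zero. This can be written in three ways:
\begin{gather*}
2\int_\Omega b^2=-\int_\Omega H:(b\,{\rm Id}+2B),\qquad\int_\Omega b(\Delta w+b)=-2\int_\Omega H:B,\\
\int_\Omega|H|^2=\int_\Omega\big(|D^2w|^2+b\Delta w\big).
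\end{gather*}
Since $|b\,{\rm Id}+2B|=\sqrt{11}\,b$, the first identity gives $\|b\|_2\le2\|H\|_2$, and hence $\|D^2w\|_2\le3\|H\|_2$. The second then gives $\int_\Omega b(\Delta w+b)\le4\|H\|_2^2$. We combine the third with the inequality
$$
\int_\Omega|D^2w|^2\le\int_\Omega|\Delta w|^2+C\int_{\partial\Omega}|\nabla w|^2,
$$
valid for $w\in H^2(\Omega)$ with $\partial_\nu w=0$ \cite[Theorem 3.1.1.1]{Gr}. As $1-4\delta\ge\frac15$, the result is
\begin{equation}\label{3-11}
\int_\Omega(\Delta w-\delta b)(\Delta w+b)\ge\frac15\|H\|_2^2-C\int_{\partial\Omega}|\nabla w|^2.
\end{equation}

Since $\sqrt b=\frac m2N^{\frac m4-1}|\nabla N|$, $N\le C$ and $m\le\frac43$, we have
$$
|\nabla v|+|\nabla w|\le C\sqrt b,\qquad\frac{|g|}w\le C\big(\sqrt b+|\Delta c|\big).
$$
In particular $E\le C\|H\|_2$, and the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$ gives
$$
\int_{\partial\Omega}|\nabla w|^2\le C\int_\Omega\big(\sqrt b\,|D^2w|+b\big)\le C\big(1+\|H\|_2^{3/2}\big).
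$$
Inserting these bounds and \eqref{3-11} in \eqref{3-10} and using Young's inequality, we arrive at
$$
E'+E+\frac1{10}\|H\|_2^2\le C\big(1+\|\Delta c\|_2^2\big).
$$
By \eqref{3-8} and \eqref{ode}, $E$ is bounded and $H$ is bounded in $L^2(Q_1(t))$, uniformly in $t$ and $\varepsilon$. The same $L^2$ bound then holds for $D^2w$, for $b=4|\nabla N^{m/4}|^2$, and for $\Delta N^m$, $g$ and $N_t$. Letting $\varepsilon\to0$ along the sequence chosen above gives \eqref{1-4}. Every term in the first equation of \eqref{1-1} now belongs to $L^2(Q_T)$, so by \eqref{weak} that equation holds almost everywhere. \hfill$\Box$

\end{document}
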